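\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Poin}{\mathcal P_+^\uparrow}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}\newcommand{\eps}{\varepsilon}
\newcommand{\Th}{\Theta}\newcommand{\La}{\Lambda}
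\newcommand{\Ker}{\operatorname{Ker}}\newcommand{\Ad}{\operatorname{Ad}}

\title{\bf Local quantum constraints: minimal axioms and the global physical algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grundling and Lled\'o proved that a net of C*--algebras with local
constraints reduces to a Haag--Kastler net if it has reduction isotony,
weak causality and weak covariance. We remove the first hypothesis by
passing to ``stable'' observables, and we replace the other two by
conditions which are necessary and sufficient.

We then settle the stronger question of whether the reduced net
generates the physical algebra of a single global constraining. For a
given covariant net of constraints, this holds for all field nets obeying
the weak axioms if and only if the constraints have a spectral gap in
arbitrarily large regions. For a net of gauge groups the condition is
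Kazhdan's property (T). When it fails, every equivariant inclusion of a
quasi--local algebra in a C*--algebra occurs as the inclusion of the local
reduction in the global one. Causality of the fields does not restore
equality: we construct a Haag--Kastler field net whose local reductions
are all $\C$ and whose global reduction is the free scalar field.
\end{abstract}

\section{Introduction}

A gauge theory is usually presented as a field theory which is too large,
together with conditions
\[
 \chi(f)\,\psi=0\qquad\hbox{for all test functions } f
\]
which single out the physical vectors $\psi$. Since the test functions
can be localized, the conditions may be imposed one region at a time, or
all at once. One would like the first procedure to give a net satisfying
the Haag--Kastler axioms \cite{HK}, and the second to give the
quasi--local algebra of that net.

Grundling and Lled\'o \cite{GL} studied this question with the
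T--procedure of Grundling and Hurst \cite{GH}. Their main theorem
\cite[Theorem~3.25]{GL} says that the local physical algebras $\cR(\Th)$
form a Haag--Kastler net under three ``weak'' axioms: reduction isotony,
weak causality and weak covariance. They also embedded the quasi--local
algebra $\cR_0$ of this net in the physical algebra $\cR_e$ of the global
constraining \cite[Theorem~6.1]{GL}. They found $\cR_0=\cR_e$ for
Gupta--Bleuler electromagnetism and left open the problem of a general
criterion. Grundling and Rudolph \cite{GR} later applied the theory to the
Gauss law on an infinite lattice, solving the constraints for the local
observables and leaving the global constraining unresolved. We know of no
later improvement of either general theorem.

We first bring the main theorem into a sharp form. Without reduction
isotony, the other two axioms still produce a Haag--Kastler net, provided
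that one keeps only those local observables which remain observable in
all larger regions. This net is the one of \cite{GL} exactly when
reduction isotony holds, and we give necessary and sufficient conditions
for its causality and covariance.

That argument is short, and it leaves out what one most wants, namely that
the net describes the globally constrained theory. Most of the paper is
about this stronger statement. We determine exactly the nets of
constraints for which it holds whatever the fields may be; the condition
is a spectral gap. For all other nets of constraints, including the
Gupta--Bleuler one, the weak axioms place no restriction on the inclusion
$\cR_0\subseteq\cR_e$ beyond equivariance. Finally we show that equality
can fail even if the unconstrained theory satisfies all the Haag--Kastler
axioms, and in such a way that no other choice of local observables can
repair it.

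Several ingredients have antecedents. Asking an operator to commute with
the projections of all larger regions is part of the definition of
boundary algebras by Jones, Naaijkens, Penneys and Wallick \cite{JNPW}.
Local operators which preserve a global constraint subspace are commonly
used in lattice gauge theory, see e.g.\ \cite{HS}. Nets of projections
in spin systems are related to hereditary subalgebras in \cite{PPS}. The
multiplicative domain computation in Section~3 is standard, and the
algebra $\cO/\cD$ has been described in a related way by Kirchberg
\cite{Ki}. Our notion of a gap is the Kazhdan projection of \cite{AW},
stated for a general set of unitaries. As far as we know,
Theorem~\ref{free} and the constructions and classification in Sections 4
and 5 are new.

The paper is arranged as follows. Section 2 recalls the T--procedure and
computes it for an amalgamated free product, which is our main tool.
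Section 3 contains the sharp form of the theorem of Grundling and Lled\'o.
In Section 4 we compare local and global constraining for a prescribed
net of constraints, and in Section 5 we give two examples with causal
field nets. Numbered references to \cite{GL} are to its arXiv version.

\section{Kinematics for Quantum Constraints}

Unless we say otherwise, C*--algebras and homomorphisms are unital,
subalgebras contain the unit, and $\otimes$ is the minimal tensor product.

Let $\cU$ be a set of unitaries in a C*--algebra $\cF$. A state $\omega$
is a {\bf Dirac state} if $\omega(U)=1$ for all $U\in\cU$. We always
assume that $\cU$ is {\bf first class}, i.e.\ that there is such a state.
Let $\cF$ act in its universal representation on $\cH$, and let
$Q\in\cF''$ be the projection onto the vectors fixed by $\cU$. We call it
the {\bf Dirac projection}. By \cite[Appendix~1]{GL}, where $\one-Q$ is
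used, $\omega$ is a Dirac state iff $\omega(Q)=1$, and the T--procedure
produces the algebras
\begin{gather*}
 \cD=\{x\in\cF\mid xQ=Qx=0\},\qquad \cO=\{x\in\cF\mid xQ=Qx\},\\
 \cR=\cO/\cD\cong Q\cO .
\end{gather*}
These formulae may be taken as definitions. Two constraint sets are
equivalent, written $\sim$, if they have the same Dirac projection.

We use the same symbol for a homomorphism $\pi$ and for its normal
extension. Since $Q$ is the infimum of spectral projections of the
elements of $\cU$, $\pi(Q)$ is the Dirac projection of $\pi(\cU)$. For a
representation $\pi$ it is the projection onto the fixed vectors. For a
C*--subalgebra $\cE\subseteq\cF$ we identify $\cE^{**}$ with $\cE''$, and
we recall that
\begin{equation}\label{bicomm}
 \cE''\cap\cF=\cE .
\end{equation}
If $\cU\subseteq\cE$, the T--procedure in $\cE$ gives $\cD\cap\cE$ and
$\cO\cap\cE$.

\subsection{Gapped constraints}

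Put $\cK:={\rm C}^*(\one,\cU)$. There is a character $\chi$ of $\cK$ with
$kQ=Qk=\chi(k)Q$ for all $k\in\cK$.

\begin{defi}
The constraint set $\cU$ is {\bf gapped} if $Q\in\cK$, and {\bf gapless}
otherwise.
\end{defi}

This depends only on the pair $(\cK,\cU)$. For instance, the unitary
generator $v$ of $C(\T)$ is a gapless constraint.

\begin{lem}\label{gap}
The following are equivalent:
\begin{itemize}
\item[\rm(i)] $\cU$ is gapped.
\item[\rm(ii)] There are $U_1,\dots,U_n\in\cU$ and $\delta>0$ such that
\[ h:=\sum_j(U_j-\one)^*(U_j-\one)\geq\delta(\one-Q). \]
\item[\rm(iii)] No representation $\sigma$ of $\cK$ with $\sigma(Q)=0$
has a net of unit vectors $\eta_\lambda$ such that
$\|\sigma(k)\eta_\lambda-\chi(k)\eta_\lambda\|\to0$ for all $k\in\cK$.
\end{itemize}
\end{lem}
\begin{proof}
We have $hQ=0$. So under (ii), $Q$ is the spectral projection of $h$ at
the isolated point $0$, which gives (i). Under (i), the choice $k=Q$ gives
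(iii). If (ii) fails, then for every finite subset of $\cU$ and every
$\delta>0$ there is a unit vector $\eta\in(\one-Q)\cH$ with
$(\eta,h\eta)<\delta$. These vectors form a net on which each $U\in\cU$
asymptotically acts as $1$. Hence the representation of $\cK$ on
$(\one-Q)\cH$ violates (iii).
\end{proof}

\subsection{Constraints in a free product}

Let $\cE\subseteq\cL$ be C*--algebras and let
\[
 \cF=\cL*_{\cE}(\cE\otimes\cK)
\]
be the full amalgamated free product. Its representations are the pairs
of representations of $\cL$ and of $\cE\otimes\cK$ which agree on $\cE$.
Let $r:\cF\to\cL$ be the homomorphism which is the identity on $\cL$ and
$\chi$ on $\cK$. Its existence shows that $\cL$ embeds in $\cF$, and we
have $r(Q)=\one$. The elements of $\cE$ commute with the constraints.
The next theorem says that gapless constraints leave no other observables.
The projection $P$ in it allows for further constraints inside $\cE$.

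\begin{teo}\label{free}
Suppose that $\cU$ is gapless.
\begin{itemize}
\item[\rm(i)] Let $P\in\cE''$ be a projection. If $x\in\cF$ commutes with
$PQ$, then $P\,r(x)\in\cE''$ and $PQ\,x=PQ\,r(x)$.
\item[\rm(ii)] $\cO=\cE+\cD$, and $r$ maps $\cO$ onto $\cE$ with kernel
$\cD$. Thus $\cR\cong\cE$.
\end{itemize}
\end{teo}
\begin{proof}
(i) By Lemma~\ref{gap} there are a representation $\sigma$ of $\cK$ on
$\cH_\sigma$ with $\sigma(Q)=0$ and unit vectors $\eta_\lambda$ as in part
(iii) of that lemma. Note that $Q\in\cE'$. Let $e\in\cE'$ be any
projection with $e\leq Q$. Then $ke=ek=\chi(k)e$ for $k\in\cK$. Define a
representation $\Pi$ of $\cF$ on $\cH\otimes\cH_\sigma$ by
\[
 \Pi(l):=l\otimes\one,\qquad
 \Pi(a\otimes k):=ak(\one-e)\otimes\one+ae\otimes\sigma(k)
\]
for $l\in\cL$, $a\in\cE$, $k\in\cK$. The second formula is a direct sum
of two representations of $\cE\otimes\cK$, and it agrees with the first on
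$\cE$. Since $\sigma$ has no fixed vectors, $\Pi(Q)=(Q-e)\otimes\one$.
Moreover $\Pi(P)=P\otimes\one$.

We claim that for all $y\in\cF$,
\begin{equation}\label{approx}
 \|\Pi(y)(\xi\otimes\eta_\lambda)-y\xi\otimes\eta_\lambda\|\to0
 \qquad\hbox{for all }\xi\in\cH .
\end{equation}
The elements $y$ with this property form a norm closed algebra, which
contains $\cL$. It also contains each $k\in\cK$, for which the difference
in (\ref{approx}) is $e\xi\otimes(\sigma(k)-\chi(k))\eta_\lambda$. So it
is all of $\cF$.

Now $\Pi(x)$ commutes with $\Pi(PQ)=P(Q-e)\otimes\one$. Applying this to
$\xi\otimes\eta_\lambda$ and using (\ref{approx}), we find that $x$
commutes with $P(Q-e)$, hence with $Pe$. Therefore $PQx$, an operator on
$Q\cH$, commutes with $e$. As $e$ was an arbitrary projection of $Q\cE'Q$,
and the commutant of this algebra on $Q\cH$ is $\cE''Q$, we have $PQx=Qz$
for some $z\in\cE''$. Applying $r$ gives $z=P\,r(x)$.

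(ii) Take $P=\one$. For $x\in\cO$ we get $r(x)\in\cE''\cap\cF=\cE$ and
$x-r(x)\in\cD$. Conversely $\cE\subseteq\cO$, and $r(\cD)=0$ because
$r(Q)=\one$.
\end{proof}

\section{Local Quantum Constraints}

We fix a directed family $\Gamma$ of nonempty bounded open subsets of
Minkowski space, which covers it and is invariant under the Poincar\'e
group $\Poin$. Every compact set lies in some $\Th\in\Gamma$. We write
$\Th_1\perp\Th_2$ for spacelike separation. A net $\Th\mapsto\cF(\Th)$ of
C*--algebras, with quasi--local algebra $\cF_0$, is a {\bf HK--QFT} if it
is (1) isotone, (2) causal, i.e.\ $[\cF(\Th_1),\cF(\Th_2)]=0$ when
$\Th_1\perp\Th_2$, and (3) covariant under an action of $\Poin$ on $\cF_0$.

A {\bf system of local constraints} \cite[Definition~3.3]{GL} is an
isotone net $\cF$ with first class sets of unitaries
$\cU(\Th)\subset\cF(\Th)$ such that
\begin{itemize}
\item[(4)] $\cU(\Th_1)=\cU(\Th_2)\cap\cF(\Th_1)$ whenever
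$\Th_1\subseteq\Th_2$.
\end{itemize}
The T--procedure in $\cF(\Th)$ gives $Q_\Th$, $\cD(\Th)$, $\cO(\Th)$ and
$\cR(\Th)=Q_\Th\cO(\Th)$. The T--procedure in $\cF_0$, for
$\cU_e:=\bigcup_\Th\cU(\Th)$, gives $Q$, $\cD_e$, $\cO_e$ and
$\cR_e=Q\cO_e$. The projections $Q_\Th$ decrease to $Q$ in $\cF_0''$. The
{\bf weak axioms} of \cite{GL} are the following.
\begin{itemize}
\item[(5)] (Reduction isotony) If $\Th_1\subseteq\Th_2$, then
$\cO(\Th_1)\subseteq\cO(\Th_2)$ and
$\cD(\Th_1)=\cD(\Th_2)\cap\cO(\Th_1)$.
\item[(6)] (Weak causality) If $\Th_1\perp\Th_2$, then
$[\cO(\Th_1),\cO(\Th_2)]\subseteq\cD(\Th_0)$ for some
$\Th_0\supseteq\Th_1\cup\Th_2$.
\item[(7)] (Weak covariance) There is an action $\alpha$ of $\Poin$ on
$\cF_0$ with $\alpha_g(\cO(\Th))=\cO(g\Th)$ and
$\alpha_g(\cU(\Th))\sim\cU(g\Th)$.
\end{itemize}

\begin{lem}\label{norm}
$\cU_e$ is first class, and $\|xQ\|=\lim_\Th\|xQ_\Th\|$ for $x\in\cF_0$.
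\end{lem}
\begin{proof}
The Dirac states on $\cF_0$ for $\cU(\Th)$ form a nonempty weak* compact
set, so one of them has $\omega_\Th(x^*x)=\|xQ_\Th\|^2$. A cluster point
$\omega$ of the net $(\omega_\Th)$ is a Dirac state for $\cU_e$. Hence
$\|xQ\|^2\geq\omega(x^*x)=\lim\|xQ_\Th\|^2$. The reverse inequality is clear.
\end{proof}

The problem posed in \cite[Section~3]{GL} is to find minimal conditions
for $\Th\mapsto\cR(\Th)$ to be a HK--QFT. To speak of necessary
conditions, we must say which inclusions and which actions are allowed.
If $\Th_1\subseteq\Th_2$, a Dirac state $\omega$ of $\cF(\Th_2)$ defines a
state $Q_{\Th_k}x\mapsto\omega(x)$ on each $\cR(\Th_k)$. We call a
monomorphism $\cR(\Th_1)\to\cR(\Th_2)$ {\bf canonical} if it preserves
these expectation values for all such $\omega$. An action $\alpha$ on
$\cF_0$ which permutes the Dirac states fixes $Q$, and so gives the
{\bf induced} action $Qx\mapsto Q\alpha_g(x)$ on $\cR_e$.

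\begin{defi}
The {\bf stable observables} of $\Th$ are the elements of
\[ \cO_s(\Th):=\bigcap_{\La\supseteq\Th}\cO(\La). \]
They commute with $Q$. We put $\cR_s(\Th):=Q\cO_s(\Th)\subseteq\cR_e$, and
write $\cR_s$ for the closure of the union of these C*--algebras. We
consider the conditions:
\begin{itemize}
\item[\rm(6$'$)] $[\cO_s(\Th_1),\cO_s(\Th_2)]\subseteq\cD_e$ whenever
$\Th_1\perp\Th_2$.
\item[\rm(7$'$)] There is an action $\alpha$ of $\Poin$ on $\cF_0$ with
$\alpha_g(\cU_e)\sim\cU_e$ and
$\alpha_g(\cO_s(\Th))+\cD_e=\cO_s(g\Th)+\cD_e$.
\end{itemize}
\end{defi}

\begin{teo}\label{main}
Let $(\cF,\cU)$ be any system of local constraints.
\begin{itemize}
\item[\rm(i)] The net $\Th\mapsto\cR_s(\Th)$ is isotone. It is a HK--QFT
under an induced action iff {\rm(6$'$)} and {\rm(7$'$)} hold. These follow
from {\rm(6)} and {\rm(7)} respectively. Thus weak causality and weak
covariance alone produce a HK--QFT.
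\item[\rm(ii)] The following are equivalent:
\begin{itemize}
\item[\rm(a)] reduction isotony;
\item[\rm(b)] there is a canonical monomorphism
$\cR(\Th_1)\to\cR(\Th_2)$ whenever $\Th_1\subseteq\Th_2$;
\item[\rm(c)] for each $\Th$ we have $\cO_s(\Th)=\cO(\Th)$, and
$Q_\Th x\mapsto Qx$ is an isomorphism of $\cR(\Th)$ onto $\cR_s(\Th)$.
\end{itemize}
\item[\rm(iii)] The net $\Th\mapsto\cR(\Th)$ is a HK--QFT, with canonical
inclusions and an induced action, iff {\rm(5)}, {\rm(6)} and {\rm(7$'$)}
hold.
\end{itemize}
\end{teo}
\begin{proof}
(i) If $\Th_1\subseteq\Th_2$, then $\cO_s(\Th_1)\subseteq\cO_s(\Th_2)$ by
definition. The map $x\mapsto Qx$ is a homomorphism on $\cO_e$ with kernel
$\cD_e$. Hence causality is equivalent to (6$'$), and covariance under an
induced action is equivalent to (7$'$). Since $\cD(\Th_0)\subseteq\cD_e$,
(6) implies (6$'$). Under (7) we have $\alpha_g(Q_\Th)=Q_{g\Th}$, so
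$\alpha_g(Q)=Q$. Also
$\alpha_g(\cO_s(\Th))=\bigcap_{\La\supseteq\Th}\cO(g\La)=\cO_s(g\Th)$,
which gives (7$'$).

(ii) Write $Q_k=Q_{\Th_k}$. Under (a), the map $\iota(Q_1x):=Q_2x$ is a
canonical monomorphism, so (b) holds. As $\iota$ is isometric,
Lemma~\ref{norm} gives $\|Qx\|=\|Q_\Th x\|$ for $x\in\cO(\Th)$, and (c)
follows.

Assume (c). Then $\cO(\Th_1)=\cO_s(\Th_1)\subseteq\cO(\Th_2)$. For
$x\in\cO(\Th_1)$, the relation $Q_2x=0$ implies $Qx=0$ and hence $Q_1x=0$.
The converse implication is trivial, so (a) holds.

Assume (b), and let $\iota$ be canonical. The Dirac states of $\cF(\Th_2)$
are the normal states of $Q_2\cF(\Th_2)''Q_2$, so
$\iota(Q_1x)=Q_2xQ_2$ for $x\in\cO(\Th_1)$. Multiplicativity gives
\[
 Q_2x^*(\one-Q_2)xQ_2=\iota(Q_1x^*x)-\iota(Q_1x)^*\iota(Q_1x)=0 .
\]
Thus $(\one-Q_2)xQ_2=0$. The same holds for $x^*$, so $x\in\cO(\Th_2)$.
Injectivity of $\iota$ is now the second half of (5).

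(iii) By (ii), canonical inclusions exist iff (5) holds, and the net is
then identified with the stable net. Moreover (c) gives
$\cO(\Th_0)\cap\cD_e=\cD(\Th_0)$, so that (6) and (6$'$) are equivalent.
Now apply (i).
\end{proof}

\begin{rem}
\begin{itemize}
\item[(i)] Every element of $\cF(\Th)$ which commutes with $\cU_e$ is
stable, so no local gauge invariant field is lost. Under (5) we have
$\cR_s=\cR_0$, the inductive limit of the $\cR(\Th)$.
\item[(ii)] Axiom (5) does not follow from the others. Let $\Gamma$ be the
double cones and $\cF(\Th)=\bigotimes_{x\in\Th}M_2$, with Pauli matrices
$X_x,Z_x$. Let $\cU(\Th)$ consist of $\one$ and the $Z_xZ_y$ with
$x,y\in\Th$ at spacelike distance $1$. Then (6) and (7) hold. But $X_x$ is
observable in a small region around $x$ and not in a large one. Since unit
spacelike vectors generate $\R^4$, the Dirac states are the mixtures of
the two aligned product states, and $\cR_s(\Th)=\cR_e=\C^2$.
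\item[(iii)] Condition (7$'$) is strictly weaker than (7), even given (5)
and (6). Take a HK--QFT $\cA$. If $0\in\Th$, let
$\cF(\Th)=\cA(\Th)\otimes C(\T)$ and $\cU(\Th)=\{\one,v\}$. Otherwise let
$\cF(\Th)=\cA(\Th)$ and $\cU(\Th)=\{\one\}$. Then
$\cO(\Th)=\cA(\Th)+\cD(\Th)$, so (5), (6) and (7$'$) hold. No action
satisfies (7), because $\{\one\}\not\sim\{\one,v\}$.
\end{itemize}
\end{rem}

\section{Global versus Local Constraining}

Theorem~\ref{main} gives a HK--QFT inside $\cR_e$. We now ask when it
generates $\cR_e$. We begin with a test for an individual system.

\begin{lem}\label{crit}
Suppose that for each $x$ in a total subset of $\cF_0$ there are a region
$\Th$ and an element $y\in\cO_s(\Th)$ with $QxQ=Qy$. Then $\cR_s=\cR_e$.
\end{lem}
\begin{proof}
By linearity and continuity $Q\cF_0Q\subseteq\cR_s$, and
$\cR_e\subseteq Q\cF_0Q$.
\end{proof}

For example, let $G$ be the group generated by $\cU_e$. Suppose that $G$
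normalizes subalgebras $\cA(\Th)\subseteq\cF(\Th)$, that it acts on each
of them through a compact group acting point--norm continuously, and that
the products $aU$ with $a\in\cA(\Th)$, $U\in G$ are total in $\cF_0$. Then
the lemma applies with $y$ the Haar average of $a$. Such a criterion
involves the fields. Our aim is to find what the constraints alone can
guarantee.

\begin{defi}
A {\bf constraint net} is a system of local constraints $(\cK,\cU)$ with
$\cK(\Th)={\rm C}^*(\one,\cU(\Th))$, together with an action $\kappa$ of
$\Poin$ on $\cK_0$ such that $\kappa_g(\cU(\Th))=\cU(g\Th)$. A {\bf field
net over it} is a system of local constraints $(\cF,\cU)$ with the same
constraints and $\cK(\Th)\subseteq\cF(\Th)$. We put
\[
 \Gamma_\infty:=\{\La\in\Gamma\mid \cU(\Th)\hbox{ is gapless for all }
 \Th\supseteq\La\}.
\]
\end{defi}

The set $\Gamma_\infty$ is upward closed and Poincar\'e invariant. It is
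empty iff every region lies in a region whose constraints are gapped.

\begin{pro}\label{positive}
\begin{itemize}
\item[\rm(i)] If $\cU_e$ is gapped, then $\Gamma_\infty=\emptyset$, and
$\cR_s=\cR_e$ for every field net.
\item[\rm(ii)] If $\Gamma_\infty=\emptyset$, then $\cR_0=\cR_e$ for every
field net with reduction isotony.
\end{itemize}
\end{pro}
\begin{proof}
(i) Take $h$ as in Lemma~\ref{gap}(ii) for $\cU_e$. It is built from
$\cU(\Th)$ for all large $\Th$. Then $Q\leq Q_\Th$ and $hQ_\Th=0$, so
$Q_\Th=Q\in{\rm C}^*(\one,h)\subseteq\cK(\Th)$. For such $\Th$ and
$x\in\cF(\Th)$, the element $QxQ$ lies in $\cO_s(\Th)$, and
Lemma~\ref{crit} applies.

(ii) If $\cU(\Th)$ is gapped and $x\in\cF(\Th)$, then $y:=Q_\Th xQ_\Th$
lies in $\cO(\Th)=\cO_s(\Th)$, and $QxQ=Qy$. Such elements $x$ are dense
in $\cF_0$.
\end{proof}

For the converse we shall localize the elements of an arbitrary algebra
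only approximately. The error in the region $\La$ will be
\[
 \eps(\La):=(1+\operatorname{vol}\La)^{-1}.
\]
This function is positive, Poincar\'e invariant and decreasing, and it
tends to $0$ along $\Gamma$.

\begin{teo}\label{realise}
Let $(\cK,\cU)$ be a constraint net with $\cU_e$ gapless. Let $\cB$ be any
C*--algebra with an action $\beta$ of $\Poin$, and let
$\Th\mapsto\cA(\Th)\subseteq\cB$ be any isotone covariant net. Then there
are a field net over $(\cK,\cU)$, covariant under an extension of
$\kappa$, and an equivariant isomorphism $\cR_e\to\cB$, such that:
\begin{itemize}
\item[\rm(i)] both $\cR_s(\Th)$ and $Q(\cO_e\cap\cF(\Th))$ are mapped onto
$\cA(\Th)$;
\item[\rm(ii)] if $\Gamma_\infty\neq\emptyset$, the system satisfies
{\rm(5)} and {\rm(7)}, and it satisfies {\rm(6)} when $\cA$ is causal.
\end{itemize}
\end{teo}
\begin{proof}
Let $\Gamma'=\Gamma_\infty$ if this set is nonempty, and $\Gamma'=\Gamma$
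otherwise. Let $I$ be the set of pairs $i=(b,\La)$ with $b=b^*\in\cB$,
$\|b\|\leq1$ and $\La\in\Gamma'$.

{\em Step 1: the ambient algebra.} Let $\cL$ be the universal C*--algebra
generated by $\cB$ and selfadjoint contractions $s_i$, $i\in I$. Put
\[
 \cG(\Th):=\cL*_{\cB}(\cB\otimes\cK(\Th)),\qquad
 \cF_0:=\cL*_{\cB}(\cB\otimes\cK_0).
\]
A representation of $\cF_0$ is a representation of $\cB\otimes\cK_0$
together with arbitrary selfadjoint contractions $s_i$, and likewise for
$\cG(\Th)$. In particular $s_i\mapsto0$ is a retraction onto
$\cB\otimes\cK_0$.

The natural map $\cG(\Th)\to\cF_0$ is injective (cf.\ \cite{ADEL}). Indeed,
take a faithful representation of $\cG(\Th)$ on a space $H$. Its
restriction to $\cB\otimes\cK(\Th)$ is contained in the restriction of a
representation of $\cB\otimes\cK_0$ on a larger space
\cite[2.10.2]{Di}. Extend each $s_i$ by zero on $H^\perp$. This gives a
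representation of $\cF_0$ in which $\cG(\Th)$ acts on $H$ as before.

{\em Step 2: the field net.} For $i=(b,\La)$ put $y_i:=b+\eps(\La)s_i$.
Let $I(\Th)$ be the set of those $i$ with $\La\subseteq\Th$, and define
\[
 \cF(\Th):={\rm C}^*\big(\cA(\Th),\ \cK(\Th),\ y_i : i\in I(\Th)\big)
 \subseteq\cG(\Th).
\]
This net is isotone. The closure of its union contains $\cK_0$ and each
$b=\lim_\La y_{(b,\La)}$, hence each $s_i$, so it is $\cF_0$. The net is
covariant under the action which is $\beta\otimes\kappa$ on
$\cB\otimes\cK_0$ and sends $s_{(b,\La)}$ to $s_{(\beta_g(b),g\La)}$.

Compose the retraction $s_i\mapsto0$ with the slice map of a state of
$\cB$. The result is the identity on $\cK_0$ and maps $\cG(\Th)$ into
$\cK(\Th)$. Hence $\cF(\Th)\cap\cK_0=\cK(\Th)$, and so $(\cF,\cU)$ inherits
(4) from $(\cK,\cU)$.

{\em Step 3: the local part of $\cB$.} Let $r:\cF_0\to\cL$ be the map of
Theorem~\ref{free}. We claim that
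\begin{equation}\label{inter}
 r(\cF(\Th))\cap\cB=\cA(\Th).
\end{equation}
The algebra $r(\cF(\Th))$ is generated by $\cA(\Th)$ and the $y_i$ with
$i\in I(\Th)$. Let $\cB$ act in its own universal representation, and let
$u\in\cA(\Th)'$ be a unitary with $\|u-\one\|\leq\eps(\Th)/2$. Define a
representation $\pi_u$ of $\cL$ which is the identity on $\cB$ by
\[
 \pi_u(s_{(b,\La)}):=\begin{cases}
 (ubu^*-b)/\eps(\La)&\hbox{if }\La\subseteq\Th,\\ 0&\hbox{otherwise.}
 \end{cases}
\]
These are selfadjoint contractions, because $\eps(\La)\geq\eps(\Th)$ when
$\La\subseteq\Th$. On the generators of $r(\cF(\Th))$ we have
$\pi_u=\Ad u\circ\pi_\one$. So every $c\in r(\cF(\Th))\cap\cB$ satisfies
\[
 c=\pi_u(c)=u\,\pi_\one(c)\,u^*=ucu^* .
\]
The unitaries $u$ generate $\cA(\Th)'$. Hence
$c\in\cA(\Th)''\cap\cB=\cA(\Th)$ by (\ref{bicomm}), which proves
(\ref{inter}).

{\em Step 4: the reductions.} By Theorem~\ref{free}(ii) we have
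$\cO_e=\cB+\cD_e$, and $r$ induces an isomorphism $\cR_e\to\cB$, which is
equivariant. If $x\in\cO_e\cap\cF(\Th)$, then $r(x)\in\cA(\Th)$ by
(\ref{inter}). On the other hand $\cA(\Th)$ commutes with $\cU_e$, so
$\cA(\Th)\subseteq\cO_s(\Th)\subseteq\cO_e\cap\cF(\Th)$. This proves (i).

Now let $\Gamma_\infty\neq\emptyset$. We show that for every $\Th$,
\begin{equation}\label{split}
 \cO(\Th)=\cA(\Th)+\cD(\Th).
\end{equation}
If $\Th\in\Gamma_\infty$, then Theorem~\ref{free}(ii) applies to
$\cG(\Th)$. For $x\in\cO(\Th)$ it gives $r(x)\in\cB$ and
$Q_\Th(x-r(x))=0$. By (\ref{inter}) $r(x)\in\cA(\Th)$, so
$x-r(x)\in\cD(\Th)$. If $\Th\notin\Gamma_\infty$, then $I(\Th)$ is empty,
so $\cF(\Th)=\cA(\Th)\otimes\cK(\Th)$ and (\ref{split}) is clear.

By (\ref{split}) all local observables are stable. Since
$\cB\cap\cD_e=\{0\}$, condition (c) of Theorem~\ref{main} holds, and with
it (5). Covariance of $\cF$ and $\cU$ gives (7). If $\cA$ is causal, then
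so is the stable net by (i), and (6) follows from Theorem~\ref{main}(iii).
\end{proof}

Take $\cA(\Th)=\C$ and $\cB=\C^2$, and combine the theorem with
Proposition~\ref{positive}. This gives our main result on the global
algebra.

\begin{teo}\label{class}
Let $(\cK,\cU)$ be a constraint net.
\begin{itemize}
\item[\rm(i)] $\cR_s=\cR_e$ holds for every field net over it iff $\cU_e$
is gapped.
\item[\rm(ii)] $\cR_0=\cR_e$ holds for every field net over it which
satisfies the weak axioms iff every region is contained in a region $\Th$
with $\cU(\Th)$ gapped.
\item[\rm(iii)] If the condition in {\rm(ii)} fails, then every
equivariant inclusion of the quasi--local algebra of a HK--QFT in a
C*--algebra occurs as $\cR_0\subseteq\cR_e$, for a field net over
$(\cK,\cU)$ which satisfies the weak axioms.
\end{itemize}
\end{teo}

Under the weak axioms the inclusion $\cR_0\subseteq\cR_e$ is always
equivariant, so part (iii) cannot be strengthened.

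\begin{cor}
Let $\Th\mapsto G(\Th)$ be an isotone covariant net of discrete groups.
Let $\cU(\Th)=G(\Th)$ in the full group algebra
$\cK(\Th)={\rm C}^*(G(\Th))$. Then the weak axioms imply $\cR_0=\cR_e$ for
all field nets iff every region is contained in a region $\Th$ such that
$G(\Th)$ has property {\rm(T)}.
\end{cor}
\begin{proof}
Here condition (iii) of Lemma~\ref{gap} says that every unitary
representation of $G(\Th)$ with almost invariant vectors has a nonzero
invariant vector. This is property (T).
\end{proof}

\begin{rem}
A discrete group with property (T) is finitely generated, and it is finite
if it is abelian \cite[Chapter~1]{BHV}. So Theorem~\ref{class}(iii) applies
to uncountable gauge groups such as $C_c^\infty(\Th,H)$, for a Lie group
$H$ of positive dimension. It also applies to the Gupta--Bleuler
constraints of \cite[Section~5]{GL}, which generate the group algebras of
infinite abelian groups. The equality $\cR_0=\cR_e$ found there therefore
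depends on the particular field algebra. It is not a consequence of the
weak axioms and the constraints.
\end{rem}

\section{Examples with Causal Field Nets}

The field nets of Theorem~\ref{realise} need not be causal, and one might
suspect that this is the source of the failure. The following two examples
show that it is not. In both we choose the constraints ourselves.

\subsection{Arbitrary inclusions of Haag--Kastler nets}

\begin{teo}\label{causal}
Let $\cB$ be a HK--QFT and $\cA(\Th)\subseteq\cB(\Th)$ a covariant subnet.
There is a system of local constraints, with covariant constraints and a
field net which is a HK--QFT, such that {\rm(5)--(7)} hold and an
equivariant isomorphism $\cR_e\to\cB_0$ maps each $\cR(\Th)$ onto
$\cA(\Th)$.
\end{teo}
\begin{proof}
{\em The fields.} For $\La\in\Gamma$ let
\[ \cG_\La:=\cB(\La)*_{\cA(\La)}\big(\cA(\La)\otimes C(\T)\big). \]
Let $v_\La$ be the generator of $C(\T)$ in it, and let
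$r_\La:\cG_\La\to\cB(\La)$ be the retraction with $r_\La(v_\La)=\one$.
There is also a retraction sending $v_\La$ to $-\one$, so
$v_\La\notin\cB(\La)$.

Let $\cF_0$ be the universal unital C*--algebra generated by possibly
nonunital homomorphisms $j_\La:\cG_\La\to\cF_0$, such that $j_\La$ and
$j_{\La'}$ have commuting ranges when $\La\perp\La'$. Let $\cF(\Th)$ be
generated by $\one$ and the ranges of the $j_\La$ with $\La\subseteq\Th$.
This is a HK--QFT for the action which extends that on $\cB$ and sends
$v_\La$ to $v_{g\La}$. The relations are preserved if some of the $j_\La$
are replaced by $0$. In particular $\cF(\Th)$ is universal for its own
generators and relations.

Two spacelike separated subregions of $\Th$ are both different from $\Th$.
Hence there are surjective homomorphisms $\varphi:\cF_0\to\cB_0$ and
$\varphi_\Th:\cF(\Th)\to\cG_\Th$ with
\[
 \varphi j_\La=r_\La,\qquad \varphi_\Th j_\Th={\rm id},\qquad
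 \varphi_\Th j_\La=r_\La\quad(\La\subsetneq\Th).
\]
We have $\varphi=r_\Th\varphi_\Th$ on $\cF(\Th)$, and
$\varphi_\Th=\varphi$ on $\cF(\La)$ when $\La\subsetneq\Th$.

{\em The constraints.} Let $\cV_\La$ be the set of unitaries
$w\in\cF(\La)$ with $\varphi_\La(w)=v_\La$. It contains
$w_\La:=j_\La(v_\La)+\one-j_\La(\one)$. Put
$\cU(\Th):=\bigcup_{\La\subseteq\Th}\cV_\La$. These sets are covariant,
and they are first class because $\varphi$ maps them to $\one$.

To check (4), let $w\in\cV_\La\cap\cF(\Th)$ and suppose that
$\La\not\subseteq\Th$. The endomorphism which replaces $j_\La$ by $0$
fixes $\cF(\Th)$ pointwise. So $w$ lies in the algebra generated by $\one$
and the ranges of the $j_{\La'}$ with $\La'\subsetneq\La$. Then
$v_\La=\varphi_\La(w)\in\cB(\La)$, which is false. Thus
$\La\subseteq\Th$ and $w\in\cU(\Th)$. Axioms (6) and (7) follow from
causality and covariance.

{\em The reductions.} If $h=h^*\in\Ker\varphi_\Th$, then
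$e^{ith}w_\Th\in\cV_\Th$ for all real $t$, and so $hQ_\Th=0$. Therefore
$\Ker\varphi_\Th\subseteq\cD(\Th)$, and $Q_\Th$ lies in the direct summand
$\cG_\Th^{**}$ of $\cF(\Th)^{**}$. There it is the Dirac projection of
$v_\Th$, since $\varphi_\Th$ maps the remaining constraints to $\one$. So
$\cO(\Th)$ and $\cD(\Th)$ are the inverse images under $\varphi_\Th$ of
the corresponding algebras for $(\cG_\Th,\{v_\Th\})$. By
Theorem~\ref{free}(ii), $\varphi$ maps $\cO(\Th)$ onto $\cA(\Th)$ with
kernel $\cD(\Th)$.

If $\La\subsetneq\Th$ and $x\in\cO(\La)$, then
$\varphi_\Th(x)=\varphi(x)\in\cA(\Th)$. Hence $x\in\cO(\Th)$, and
$x\in\cD(\Th)$ iff $\varphi(x)=0$ iff $x\in\cD(\La)$. This is (5).

Finally, let $x\in\cF(\La)\cap\Ker\varphi$. Then $\varphi_\Th(x)=0$ for
any $\Th\supsetneq\La$, so $x\in\cD_e$. A closed ideal of $\cF_0$ is the
closure of its local part, so $\Ker\varphi\subseteq\cD_e$. Since
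$\varphi(\cU_e)=\{\one\}$, the argument just used gives $\cO_e=\cF_0$ and
$\cD_e=\Ker\varphi$. Thus $\varphi$ induces the required isomorphism.
\end{proof}

In this example the constraints of a large region impose new conditions on
the fields of a small one. One could recover $\cB(\Th)$ by using
$\cO_e\cap\cF(\Th)$ in place of $\cO(\Th)$. In the next example no such
repair is possible.

\subsection{A free field with no local observables}

Let $\cB_0$ be the Weyl algebra of the free scalar field. It is generated
by unitaries $\delta_f$, $f\in C_c^\infty(\R^4,\R)$, which depend only on
the class of $f$ modulo the kernel of
\[
 B(h,f):=\int\!\!\int h(x)\,\Delta(x-y)\,f(y)\,d^4x\,d^4y ,
\]
where $\Delta$ is the Pauli--Jordan distribution. They satisfy
$\delta_h\delta_f=e^{iB(h,f)/2}\delta_{h+f}$, and $\cB_0$ is simple
\cite{MSTV}. Since $\Delta*h$ is smooth, we have
\begin{equation}\label{bound}
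 |B(h,f)|\leq c(h,\Th)\,\|f\|_\infty\quad
 \hbox{if }\operatorname{supp}f\subset\Th,\qquad
 c(h,\Th):=\int_\Th|\Delta*h|<\infty .
\end{equation}

\begin{teo}\label{weyl}
There is a system of local constraints, with commuting covariant
constraints and a field net which is a HK--QFT, such that:
\begin{itemize}
\item[\rm(i)] every Dirac state of $\cF(\Th)$ extends to a Dirac state of
$\cF_0$;
\item[\rm(ii)] $\cO_e\cap\cF(\Th)=\cO(\Th)=\C\one+\cD(\Th)$, so that
{\rm(5)--(7)} hold and $\cR_0=\C$;
\item[\rm(iii)] $\cR_e$ is equivariantly isomorphic to $\cB_0$.
\end{itemize}
\end{teo}
\begin{proof}
{\em The system.} Let $I$ be the set of pairs $i=(f,\La)$ with
$\La\in\Gamma$, $f\in C_c^\infty(\La,\R)$ and $\|f\|_\infty\leq1$. Let
$I(\Th)$ consist of those with $\La\subseteq\Th$. Let $\cF_0$ be the
universal C*--algebra generated by $\cB_0$, unitaries $v_i$ and
selfadjoint contractions $s_i$, subject to two relations: $\cB_0$ commutes
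with all $v_i$ and $s_i$, and $v_i,s_i$ commute with $v_j,s_j$ for
$i\neq j$. For $i=(f,\La)$ put
$y_i:=\delta_f\exp(\sqrt{-1}\,\eps(\La)s_i)$, and define
\[
 \cF(\Th):={\rm C}^*(y_i,v_i: i\in I(\Th)),\qquad
 \cU(\Th):=\{v_i\mid i\in I(\Th)\}.
\]
The closure of the union of the $\cF(\Th)$ contains
$\delta_f=\lim_\La y_{(f,\La)}$ whenever $\|f\|_\infty\leq1$. Hence it
contains $\cB_0$ and every $s_i$, and so it is $\cF_0$. The net is isotone
and causal, and it is covariant for the natural action on $\cB_0$ and on
$I$. If $j\notin I(\Th)$, the automorphism which changes the sign of $v_j$
fixes $\cF(\Th)$ pointwise. So $v_j\notin\cF(\Th)$, which gives (4).

For $J\subseteq I$ let $p_J$ be the endomorphism which sends $v_j$ to
$\one$ and $s_j$ to $0$ for $j\in J$, and fixes the other generators. The
map $p_I$ shows that the constraints are first class. To get (i), extend a
Dirac state of $\cF(\Th)$ to any state of $\cF_0$ and compose it with
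$p_{I\setminus I(\Th)}$.

{\em Removing the labels.} Let $Q_J$ be the Dirac projection of
$\{v_j\mid j\in J\}$. We claim that for $x\in\cF_0$,
\begin{equation}\label{remove}
 [x,Q_J]=0\quad\Longrightarrow\quad Q_J\,x=Q_J\,p_J(x).
\end{equation}
Fix $j\in J$. The retract $\cE:=p_j(\cF_0)$ is universal for its own
generators and relations, so
\[
 \cF_0=\big(\cE\otimes C[-1,1]\big)*_{\cE}\big(\cE\otimes C(\T)\big),
\]
with $s_j$ and $v_j$ generating the two commutative factors. We have
$Q_J=PQ_j$, where $P:=Q_{J\setminus\{j\}}\in\cE''$. By
Theorem~\ref{free}(i), $z:=P\,r(x)$ lies in $\cE''$ and $Q_Jx=Q_jz$. Since
$p_j$ fixes $\cE''$ and $p_jr=p_j$, we get $z=P\,p_j(x)$. Thus
$Q_Jx=Q_J\,p_j(x)$.

Applying $p_j$ to $[x,Q_J]=0$ shows that $p_j(x)$ commutes with $P$. As an
element of $\cE$ it also commutes with $Q_j$, hence with $Q_J$. So we may
iterate, and we obtain $Q_Jx=Q_J\,p_{J_0}(x)$ for every finite
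$J_0\subseteq J$. As $J_0$ increases, $p_{J_0}(x)\to p_J(x)$ in norm,
because this holds on the generators. This proves (\ref{remove}).

With $J=I$ we find $\cO_e=\cB_0+\cD_e$. Since $p_I(Q)=\one$, the map $p_I$
induces the isomorphism in (iii).

{\em The local observables.} Let $x$ lie in $\cO(\Th)$ or in
$\cO_e\cap\cF(\Th)$, and put $b:=p_I(x)\in\cB_0$. In both cases
(\ref{remove}) gives $Qx=Qb$; in the first we use that $p_{I(\Th)}=p_I$ on
$\cF(\Th)$. For $t\in[-1,1]^I$ let $r_t:\cF_0\to\cB_0$ be the retraction
with $r_t(v_i)=\one$ and $r_t(s_i)=t_i\one$. Since $r_t(Q)=\one$, we have
$r_t(x)=b$ for all $t$.

Take $h$ with $c(h,\Th)\leq\eps(\Th)$. Put $t_i:=B(h,f)/\eps(\La)$ for
$i=(f,\La)\in I(\Th)$, and $t_i:=0$ otherwise. Then $|t_i|\leq1$ by
(\ref{bound}), and for $i\in I(\Th)$,
\[
 r_t(y_i)=e^{\sqrt{-1}\,B(h,f)}\,\delta_f=\delta_h\,r_0(y_i)\,\delta_h^* .
\]
Hence $r_t=\Ad\delta_h\circ r_0$ on $\cF(\Th)$, and so
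$b=\delta_hb\,\delta_h^*$. For arbitrary $h$ we have
$\delta_h=(\delta_{h/n})^n$, and $c(h/n,\Th)\leq\eps(\Th)$ for large $n$.
Thus $b$ is central in the simple algebra $\cB_0$, i.e.\ $b=\mu\one$ with
$\mu\in\C$.

It follows that $Qx=\mu Q$. The same argument for $x^*$ gives
$xQ=\mu Q$. The map $p_{I\setminus I(\Th)}$ fixes $x$ and sends $Q$ to
$Q_\Th$, so $x-\mu\one\in\cD(\Th)$. Conversely, $\C\one+\cD(\Th)$ is
contained in both $\cO(\Th)$ and $\cO_e\cap\cF(\Th)$. This proves (ii).
\end{proof}

\begin{rem}
Parts (i) and (ii) give condition (iv) of \cite[Theorem~3.10]{GL}, the
strongest of the inclusion conditions listed there. Moreover $\cR_e$ is
simple and carries the Fock vacuum, so it satisfies the spectral
condition. Nevertheless no element of $\cR_e$ other than a scalar is
represented by a local field.
\end{rem}

\section{Conclusions}

Weak causality and weak covariance suffice to extract a Haag--Kastler net
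from a system of local constraints. Reduction isotony is precisely the
condition for this net to consist of the local physical algebras of
\cite{GL}. Whether the net generates the global physical algebra is a
separate question. A net of constraints guarantees this exactly when it
has a gap in the sense of Theorem~\ref{class}, and otherwise the global
algebra can be any equivariant extension.

Our counterexamples are built from universal C*--algebras, and they are
not proposed as physical models. As in \cite{GL}, no continuity is
required of the Poincar\'e action. We have not settled the following
points.
\begin{itemize}
\item Theorem~\ref{causal} realizes every inclusion of HK--QFTs with
causal fields. Theorem~\ref{weyl} has the further property
$\cO_e\cap\cF(\Th)=\cO(\Th)$, but only for one inclusion. We do not know
whether every inclusion can be realized with both properties.
\item Theorem~\ref{class} quantifies over all field nets which satisfy the
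weak axioms. If the constraints are prescribed and only causal field nets
are admitted, the gap condition is still sufficient, but we have no
necessary and sufficient condition.
\end{itemize}

\end{document}
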